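\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\vm}{\mathbf{1}}
\newcommand{\Vam}[1]{V_{\mathcal{J},#1}}
\newcommand{\lb}[3]{[{#1}\,{}_{#2}\,{#3}]}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prn}[thm]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem*{thm*}{Theorem}
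\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}
{-3.5ex plus -1ex minus -.2ex}{1.0ex plus .2ex}{\large\bfseries}}
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}
{2.5ex plus 1ex minus .2ex}{-1em}{\bfseries}}
\makeatother

\begin{document}

\title{\Large\bfseries Simplicity and uniqueness of vertex operator algebras
generated by a Jordan algebra of Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r\in\BC$, and let $\Vam{r}$ be the Ashihara--Miyamoto vertex operator
algebra, which has central charge $dr$ and Griess algebra $\Sym_d(\BC)$.
Niibori and Sagaki showed that it is simple exactly when $r\notin\BZ$.
We extend this criterion, for $d\ge3$, to arbitrary vertex operator algebras
$V$ generated by this Griess algebra in which $V_3$ has the least possible
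dimension $d^2$: each of them is a quotient of $\Vam{r}$. We obtain defining
relations and a simplicity criterion for all finite-dimensional Jordan matrix
algebras of size at least $3$, semisimple or not, and defining relations for
$\Sym_2(\BC)$. For unitary vertex operator algebras no relation has to be
assumed in rank at least $3$: a simple Jordan algebra generates a Heisenberg
orbifold, and the exceptional Jordan algebra does not occur. Counterexamples
show that the relations cannot be omitted in general, and that the unitary
statement fails in rank $2$.
\end{abstract}

\section{Introduction.}
\label{sec:intro}

Let $V=\bigoplus_{n\ge0}V_n$ be a vertex operator algebra (VOA) over $\BC$,
with vertex operators $Y(a,z)=\sum_n a_nz^{-n-1}$. One says that $V$ is of
OZ-type if $V_0=\BC\vm$ and $V_1=0$. The product $a\circ b=\frac12a_1b$ is then
commutative on $V_2$, and $(V_2,\circ)$ is the Griess algebra of $V$. The factor
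$\frac12$ makes the Virasoro element $\omega$ its identity element.

Lam \cite{lam} realized the simple Jordan algebras of Hermitian type as Griess
algebras. For the algebra $\Sym_d(\BC)$ of symmetric matrices, $d\ge2$, Ashihara
and Miyamoto \cite{am} found a realization $\Vam{r}$ with arbitrary central
charge $dr$. The main theorem of Niibori and Sagaki \cite{ns} says that
$\Vam{r}$ is simple precisely for $r\notin\BZ$. Zhao \cite{z1,z2} reproved it by
means of generalized Verma modules, identified the simple quotients with
orbifolds of free fields, and carried the construction and the criterion over to
the other simple Jordan algebras of Hermitian type.

These theorems concern one explicitly constructed VOA for each Jordan algebra and
each central charge. This VOA is called universal in \cite{z2}, by analogy with
the universal affine and Virasoro VOAs, which are also induced modules. It is
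natural to ask whether it really maps onto every VOA generated by the same Griess
algebra, so that the condition $r\notin\BZ$ belongs to the Jordan algebra and not
only to the construction. Uniqueness theorems of this kind are known for certain
VOAs generated by Virasoro vectors of the unitary discrete series
\cite{jly,ly}. On the other hand, a Griess algebra is in general very little
constrained: by Roitman \cite{ro}, every commutative algebra with a nondegenerate
invariant form embeds in the weight two space of a vertex algebra of OZ-type.
For symmetric matrices our answer is as follows.

\begin{thm*}
Let $d\ge3$ and $r\in\BC$. Let $V$ be any VOA of OZ-type and of central charge
$dr$ which is generated by its Griess algebra $V_2\cong\Sym_d(\BC)$.

\noindent{\rm(1)} We have $\dim V_3\ge d^2$, with equality if and only if $V$ is
a quotient of $\Vam{r}$.

\noindent{\rm(2)} All such $V$ with $\dim V_3=d^2$ are simple if and only if
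$r\notin\BZ$. In that case all of them are isomorphic to $\Vam{r}$.

\noindent{\rm(3)} If $V$ is unitary, then $\dim V_3=d^2$, the number $r$ is a
positive integer, and $V$ is the $O(r)$-orbifold of the Heisenberg VOA of rank $dr$.
\end{thm*}

The equality $\dim V_3=d^2$ means that the Jordan identity
$[a_1,(a\circ a)_1]=0$ holds on all of $V$, and not only on $V_2$. In this form we
prove the theorem for every finite-dimensional Jordan algebra which contains
$\Sym_d(\BC)$, $d\ge3$, as a unital subalgebra. This gives a simplicity criterion
for nonsemisimple Jordan algebras as well. It also shows that the exceptional
Jordan algebra is not a subalgebra of the real Griess algebra of any unitary VOA
of OZ-type. The remaining case $d=2$ of \cite{ns} is covered too, by two relations
of weight $5$.

The hypotheses cannot be removed. For all $d\ge2$ and all $r$ we construct a
nonsimple VOA of central charge $dr$ generated by its Griess algebra
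$\Sym_d(\BC)$. We also construct a unitary VOA generated by its Griess algebra
$\Sym_2(\BC)$ with $r=32/19$. We do not classify the unitary VOAs in rank $2$, and
we give no defining relations for the other Jordan algebras of rank $2$.

Our proof for $d\ge3$ adapts the Steinberg presentation of matrix Lie algebras
(see \cite{af} for its unitary version) to Lie conformal algebras. The proof for
$d=2$ is modelled on the presentations of toroidal Lie algebras and their positive
parts \cite{mry,en}. That positivity selects free fields over $\BR$, $\BC$ or
$\BH$, once the relations of bilocal fields are known, has a counterpart in
four-dimensional conformal field theory \cite{bnrt}.

The contents of the sections are as follows. In \S\ref{sec:review} we fix
notation, attach a VOA $V(A,\tau)$ to an algebra with involution and trace, and
state the results. Its defining relations are found in \S\ref{sec:rel}, and its
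simplicity is decided in \S\ref{sec:simple}. Unitary VOAs are the subject of
\S\ref{sec:unitary}, and \S\ref{sec:sharp} contains the counterexamples.

\section{Vertex operator algebras generated by a Jordan algebra.}
\label{sec:review}

\subsection{Griess algebras.}
We write $L(n)=\omega_{n+1}$, $\partial=L(-1)$ and
$\lb{a}{\lambda}{b}=\sum_{n\ge0}\lambda^na_nb/n!$. With this bracket a VOA is a
Lie conformal algebra \cite{kac}, that is,
\begin{gather*}
\lb{\partial a}{\lambda}{b}=-\lambda\lb{a}{\lambda}{b},\quad
\lb{a}{\lambda}{\partial b}=(\lambda+\partial)\lb{a}{\lambda}{b},\quad
\lb{b}{\lambda}{a}=-\lb{a}{-\lambda-\partial}{b},\\
\lb{\lb{a}{\lambda}{b}}{\lambda+\mu}{c}
=\lb{a}{\lambda}{\lb{b}{\mu}{c}}-\lb{b}{\mu}{\lb{a}{\lambda}{c}}.
\end{gather*}
The last rule is the Jacobi identity. Each $a_0$ is a derivation of all products.

Let $V$ be of OZ-type. Define $\tau:V_2\to\BC$ by $\tau(a)\vm=2\omega_3a$. The
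bilinear form $a_3b$ on $V_2$ is symmetric and associative \cite{flm}. Hence
$a_3b=\frac12\tau(a\circ b)\vm$, and $\tau$ is a \emph{trace form}:
$\tau((a\circ b)\circ c)=\tau(a\circ(b\circ c))$. An idempotent $e$ is a Virasoro
vector of central charge $\tau(e)$. For $a,b\in V_2$, skew-symmetry gives
\begin{equation}\label{eq:ope}
\lb{a}{\lambda}{b}=(\partial+2\lambda)(a\circ b)+w(a,b)
+\frac{\lambda^3}{12}\tau(a\circ b)\vm,\qquad w(a,b):=\tfrac12(a_0b-b_0a).
\end{equation}
By the commutator formula,
\begin{equation}\label{eq:L1}
[L(1),a_n]=(2-n)a_{n+1},\qquad [a_1,b_1]=w(a,b)_2 .
\end{equation}
The first equation implies $L(1)w(a,b)=0$.

For a subalgebra $J\subset V_2$, let $\gen{J}$ be the vertex subalgebra which it
generates. We consider two conditions on $J$:
\begin{align}
&[a_1,(a\circ a)_1]=0\ \text{ on $V$}&&\text{for all $a\in J$};\tag{J}\label{J}\\
&(a_0)^3b=0&&\text{for all $a,b\in J$ with $a\circ a=0$}.\tag{S}\label{S}
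\end{align}

\begin{lem}\label{lem:J}
Condition \eqref{J} holds if and only if $w(a,a\circ a)=0$ for all $a\in J$.
Suppose that it holds. Then $\lb{e}{\lambda}{c}=0$ whenever $e,c\in J$,
$e\circ e=e$ and $e\circ c=0$. If $J$ has an identity element, this is a Virasoro
element for $\gen{J}$, with the grading inherited from $V$.
\end{lem}

\begin{proof}
Let $u=w(a,a\circ a)$. By \eqref{eq:L1}, \eqref{J} says that $u_2=0$. This implies
$u_1=-\frac12[\partial,u_2]=0$. Since $L(1)u=L(2)u=0$, skew-symmetry gives
$u_1\omega=3u$, so $u=0$. The converse is clear. Linearizing, we get
\begin{equation}\label{eq:lin}
w(a\circ b,c)+w(b\circ c,a)+w(c\circ a,b)=0 .
\end{equation}
For $a=b=e$ this reads $w(e,c)=2w(e,e\circ c)$. So $w(e,c)=0$ if $e\circ c$ is $0$
or $c$. By \eqref{eq:ope}, $\lb{e}{\lambda}{c}=0$ in the first case and
$\lb{(\omega-e)}{\lambda}{c}=0$ in the second. The lemma follows.
\end{proof}

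\subsection{Jordan algebras.}
All algebras in this subsection are finite-dimensional. For a unital algebra $D$
with a linear involution $\alpha\mapsto\bar\alpha$, let $*$ be the conjugate
transposition on $M_d(D)$. Let $H_d(D)$ be its fixed space, with the product
$a\circ b=\frac12(ab+ba)$. Put $e_i=E_{ii}$ and
$\alpha[ij]=\alpha E_{ij}+\bar\alpha E_{ji}$ for $i\ne j$. Then
$\alpha[ij]\circ\beta[jk]=\frac12(\alpha\beta)[ik]$ for distinct $i,j,k$.

We use the following facts from \cite[Chapter III]{ja}. A Jordan algebra which
contains $\Sym_d(\BC)$, $d\ge3$, as a unital subalgebra has the form $H_d(D)$. Here
$D$ is associative if $d\ge4$, and alternative if $d=3$. Intersection with $H_d(D)$
is a bijection from the $*$-stable ideals of $M_d(D)$ onto the ideals of $H_d(D)$.

The simple Euclidean Jordan algebras of rank $d\ge3$ are the algebras $H_d(\BK)$
with $\BK=\BR,\BC,\BH$, and the exceptional algebra $H_3(\mathbb{O})$. Their
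complexifications are the simple complex Jordan algebras of rank $d$ \cite{fk}.
We write $\kappa=\dim_\BR\BK$, and a subscript $\BC$ denotes complexification.

A \emph{trace} on an associative algebra $A$ with involution $*$ is a linear form
with $\tau(ab)=\tau(ba)$ and $\tau(a^*)=\tau(a)$.

\begin{lem}\label{lem:trace}
If $D$ is associative and $d\ge2$, a trace form $\tau$ on $H_d(D)$ extends uniquely
to a trace on $M_d(D)$. In particular, the trace forms on $\Sym_d(\BC)$ are the
forms $r\tr$.
\end{lem}

\begin{proof}
Extend $\tau$ by zero on the skew elements, and put $t_i(\alpha)=\tau(\alpha E_{ii})$.
For $i\neq j$ we have $\tau(\alpha[ij])=4\tau(e_j\circ(e_i\circ\alpha[ij]))=0$.
Since $(e_i-e_j)\circ\alpha[ij]=0$, we also have
$0=\tau\bigl((e_i-e_j)\circ(\alpha[ij]\circ\beta[ji])\bigr)
=t_i(\alpha\beta)-t_j(\beta\alpha)$.
So all $t_i$ equal one trace $t$ on $D$, and $\tau(a)=\sum_it(a_{ii})$.
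\end{proof}

\subsection{VOA $V(A,\tau)$.}
The following construction is that of \cite{am,z2}, written for an arbitrary
finite-dimensional unital associative algebra $A$ with involution $*$ and trace $\tau$.

The symbols $a(m,n)$, with $m,n\in\BZ\setminus\{0\}$ and linear in $a\in A$, span an
associative algebra under $a(m,n)b(k,l)=n\delta_{n+k,0}(ab)(m,l)$. It has the
involution $a(m,n)\mapsto-a^*(n,m)$. Its skew elements
$v^a(m,n):=a(m,n)+a^*(n,m)$ span a Lie algebra $\Fg$, with
\begin{equation}\label{eq:g}
\begin{split}
[v^a(m,n),v^b(k,l)]={}&n\delta_{n+k,0}\,v^{ab}(m,l)+n\delta_{n+l,0}\,v^{ab^*}(m,k)\\
&+m\delta_{m+k,0}\,v^{a^*b}(n,l)+m\delta_{m+l,0}\,v^{a^*b^*}(n,k).
\end{split}
\end{equation}
Write $\Fg=\Fp_-\oplus\Fk\oplus\Fp_+$, according as $m,n$ are both negative, of
opposite signs, or both positive. The linear form
$\chi(v^a(m,n))=\frac12|m|\delta_{m+n,0}\tau(a)$ on $\Fg$ restricts to a character
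of $\Fk\oplus\Fp_+$. Let
\[
V(A,\tau):=U(\Fg)\otimes_{U(\Fk\oplus\Fp_+)}\BC_\chi\cong S(\Fp_-)
\]
be the induced module, with generator $\vm$. We give $v^a(m,n)$ the weight $-m-n$.
A superscript $(N)$ will mean that only indices of absolute value at most $N$ are
allowed. Put $\tilde v^a(m,n)=v^a(m,n)-\chi(v^a(m,n))$. By \eqref{eq:g} and
induction on the degree,
\begin{equation}\label{eq:smooth}
\tilde v^a(m,n)\,S(\Fp_-^{(N)})=0\qquad\text{if $m>N$ or $n>N$}.
\end{equation}

Let $\phi^a(z_1,z_2)=\sum\tilde v^a(m,n)z_1^{-m-1}z_2^{-n-1}$. For
$f=ax^py^q\in A[x,y]$ define
\[
v(f)=\tfrac12p!\,q!\,v^a(-p-1,-q-1)\vm,\qquad
Y(v(f),z)=\tfrac12\partial_{z_1}^p\partial_{z_2}^q\phi^a(z_1,z_2)\big|_{z_1=z_2=z},
\]
and extend linearly. Finally put
\begin{equation}\label{eq:star}
f^\dagger(x,y)=f(y,x)^*,\qquad
f*_\lambda g=(\lambda+x)\,f(x,-\lambda-x)\,g(\lambda+x,y).
\end{equation}
Then $v(f)=0$ if and only if $f+f^\dagger=0$.

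\begin{prn}\label{prop:model}
{\rm(1)} These fields make $V(A,\tau)$ a VOA of OZ-type with $\omega=v(1)$. The map
$a\mapsto v(a)$ identifies $\{a\in A\mid a^*=a\}$ and $\tau$ with the Griess algebra
and its trace form, and \eqref{J}, \eqref{S} hold. The ideals of $V(A,\tau)$ are its
$\Fg$-submodules.

\noindent{\rm(2)} The space $R=\BC\vm\oplus v(A[x,y])$ is a Lie conformal subalgebra,
with $\partial v(f)=v((x+y)f)$ and
\begin{equation}\label{eq:R}
\lb{v(f)}{\lambda}{v(g)}\equiv\tfrac12v\bigl((f+f^\dagger)*_\lambda(g+g^\dagger)\bigr)
\mod \BC[\lambda]\vm .
\end{equation}
A homomorphism of Lie conformal algebras from $R$ to a vertex algebra which preserves
$\vm$ extends to a homomorphism of vertex algebras on $V(A,\tau)$.

\noindent{\rm(3)} If $A=M_d(D)$ with $d\ge2$, then the Lie conformal algebra $R$ is
generated by $\vm$ and $H_d(D)$.
\end{prn}

\begin{proof}
Let $G^\pm_{ij}=\sum_{\pm n>0}|n|z_i^{-n-1}z_j^{n-1}$ be the two expansions of
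$(z_i-z_j)^{-2}$, and let $\Delta_{ij}=G^+_{ij}-G^-_{ij}$. Then \eqref{eq:g} takes the
form of Wick's formula:
\begin{align*}
[\phi^a(z_1,z_2),\phi^b(z_3,z_4)]={}&\Delta_{23}\phi^{ab}(z_1,z_4)
+\Delta_{24}\phi^{ab^*}(z_1,z_3)\\
&+\Delta_{13}\phi^{a^*b}(z_2,z_4)+\Delta_{14}\phi^{a^*b^*}(z_2,z_3)\\
&+\tau(ab)(G^+_{23}G^+_{14}-G^-_{23}G^-_{14})
+\tau(ab^*)(G^+_{24}G^+_{13}-G^-_{24}G^-_{13}).
\end{align*}
Differentiate, and put $z_1=z_2$ and $z_3=z_4$. This shows that the fields are mutually
local and satisfy \eqref{eq:R}. It also shows that $Y(v(1),z)$ is a Virasoro field which
induces translation and the weight grading, and that $v(a)_3v(b)=\frac12\tau(ab)\vm$ for
symmetric $a,b$.

Fix a vector $u$ and $s\in\BZ$. By \eqref{eq:smooth}, only finitely many of the vectors
$\tilde v^a(m,s-m)u$ are nonzero. For each $p\ge0$, the sum
$\sum_m\binom{-m-1}{p}\tilde v^a(m,s-m)u$ is a multiple of a coefficient of
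$Y(v(ax^p),z)u$. By polynomial interpolation, a subspace stable under all the fields is
therefore a $\Fg$-submodule (compare \cite[\S3.2]{ns}). The converse is clear. So the
existence theorem \cite[Theorem 4.5]{kac} applies, and the ideals are as stated. For
$a=a^*$, \eqref{eq:R} gives
\begin{equation}\label{eq:a0}
v(a)_0v(g)=v(x\,ag+y\,ga).
\end{equation}
Hence $w(a,b)=0$ if $a,b$ are symmetric and commute, and $(a_0)^3R=0$ if $a^2=0$. This
proves (1).

Let $U$ be the universal enveloping vertex algebra of $R$, with $\vm\in R$ identified
with the vacuum \cite[\S4.7]{kac}. It maps onto $V(A,\tau)$. It is spanned by the ordered
monomials in a basis of $R/\BC\vm\cong\Fp_-$, so its weight spaces are no larger than
those of $S(\Fp_-)$. Thus $U=V(A,\tau)$, which proves (2).

For (3), let $i\ne j$. By \eqref{eq:a0}, the operators $(e_i)_0$ and $(e_j)_0$ produce all
of $v(D[x,y]E_{ij})$ from the elements $\alpha[ij]$. Next,
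$2v(\alpha x^pE_{ij})_1v(y^qE_{ji})$ is the sum of $v(\alpha x^py^qE_{ii})$ and an element
of $v(D[x,y]E_{jj})$. The operator $(e_i)_1$ multiplies the first summand by $p+q+2$ and
kills the second.
\end{proof}

\begin{eg}\label{eg:fock}
(1) The VOA $V(M_d(\BC),r\tr)$ is $\Vam{r}$; see \cite[\S3]{z2}. In \cite{ns} it is denoted
by $V_{\mathcal J}=M_r$.

\noindent(2) Let $A$ act on a finite-dimensional space $\Fh$ with orthonormal basis
$\{h_s\}$, so that $*$ is transposition. Then
$v^a(m,n)\mapsto\frac12\sum a_{st}(h_s(m)h_t(n)+h_t(n)h_s(m))$ is an action of $\Fg$ on the
Heisenberg VOA $M_\Fh(1)$. It gives a homomorphism $V(A,\tr_\Fh)\to M_\Fh(1)$.
\end{eg}

\subsection{Statement of the results.}
For $J=H_d(D)$ with $D$ associative, and a trace form $\tau$ on $J$, we put
$V(J,\tau):=V(M_d(D),\tau)$, using Lemma~\ref{lem:trace}.

\begin{thm}\label{thm:rel}
Let $V$ be a VOA of OZ-type, and $J\subset V_2$ a Jordan subalgebra.

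\noindent{\rm(1)} Let $J=H_d(D)$ with $d\ge3$. Then \eqref{J} holds if and only if $D$ is
associative and the identity map of $J$ extends to a surjective homomorphism
$V(J,\tau)\to\gen{J}$.

\noindent{\rm(2)} Let $J=\Sym_2(\BC)$. Then \eqref{J} and \eqref{S} hold if and only if the
identity map of $J$ extends to a surjective homomorphism $V(J,\tau)\to\gen{J}$.
\end{thm}

A trace on $M_n(\BK)_\BC$ is determined by the number $r=\tau(E_{11})$. We call the trace,
and its restriction to $H_n(\BK)_\BC$, \emph{integral} if $r\in\BZ$ in the case $\BK=\BR$,
and if $r\in2\BZ$ in the cases $\BK=\BC,\BH$.

\begin{thm}\label{thm:simple}
Let $J=H_d(D)$ with $d\ge3$ and $D$ associative, and let $\tau$ be a trace form on $J$. The
following are equivalent.

\noindent{\rm(a)} Every VOA of OZ-type which is generated by its Griess algebra $(J,\tau)$
and satisfies \eqref{J} is simple.

\noindent{\rm(b)} The form $\tau(a\circ b)$ is nondegenerate, and there is no simple direct
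summand of $J$ on which $\tau$ is integral.

\noindent When they hold, $V(J,\tau)$ is the only VOA as in {\rm(a)}, up to isomorphism. The
same is true for $J=\Sym_2(\BC)$ if \eqref{S} is added to \eqref{J}.
\end{thm}

For instance, let $D=\BC[\varepsilon]/(\varepsilon^k)$, $k\ge2$, with the trivial involution.
Then (b) says that $\tau(\varepsilon^{k-1})\ne0$, and there is no condition on the central
charge.

A unitary VOA \cite{dl} carries an antilinear involutive automorphism, whose fixed vectors we
call \emph{real}. Let $U(n,\BK)$ stand for $O(n)$, $U(n)$ or $Sp(n)$. This compact group acts
from the right on the Euclidean space $M_{d\times n}(\BK)$.

\begin{thm}\label{thm:unitary}
Let $V$ be a unitary VOA of OZ-type. Let $J\subset V_2$ be a simple Jordan subalgebra of rank
$d\ge3$ which is spanned by real vectors. Then $J$ is not exceptional, so that
$J\cong H_d(\BK)_\BC$ with $\BK=\BR$, $\BC$ or $\BH$. There is an integer $n\ge1$ such that
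\[
\gen{J}\cong M_\Fh(1)^{U(n,\BK)},\qquad \Fh=M_{d\times n}(\BK)_\BC .
\]
In particular, $\gen{J}$ has central charge $\kappa dn$. All $\BK$, $d$ and $n$ occur.
\end{thm}

The proofs are arranged as follows. The ``if'' parts of Theorem~\ref{thm:rel} follow from
Proposition~\ref{prop:model} and Lemma~\ref{lem:J}. The ``only if'' parts are
Propositions~\ref{prop:d3} and \ref{prop:d2}. By Theorem~\ref{thm:rel}, condition (a) of
Theorem~\ref{thm:simple} is equivalent to the simplicity of $V(J,\tau)$, which is decided in
Proposition~\ref{prop:simple}. Theorem~\ref{thm:unitary} is proved in \S\ref{sec:unitary}. Let
us deduce the theorem of \S\ref{sec:intro} from these results.

\begin{proof}[Proof of the theorem in \S\ref{sec:intro}]
Let $W$ be the span of all $w(a,b)$. We have $L(1)W=0$, and $L(1)\partial a=4a$ for $a\in V_2$.
So $\dim V_3\ge d(d+1)/2+\dim W$. By \eqref{eq:L1}, the map $u\mapsto u_2|_{V_2}$ sends $w(a,b)$
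to the operator $c\mapsto[[a,b],c]$, where the brackets are matrix commutators. These operators
span a space of dimension $d(d-1)/2$. Hence $\dim V_3\ge d^2$.

If equality holds, this map is injective on $W$. Then $w(a,a\circ a)=0$, and
Theorem~\ref{thm:rel} applies. Conversely, $\dim(\Vam{r})_3=d^2$. This proves (1). Parts (2) and
(3) now follow from Theorems~\ref{thm:simple} and \ref{thm:unitary}, since the orbifold in (3) is
a quotient of $\Vam{r}$ (see \S\ref{sec:unitary}).
\end{proof}

\section{Defining relations of $V(J,\tau)$.}
\label{sec:rel}

In this section $J=H_d(D)$ is a subalgebra of $V_2$ satisfying \eqref{J}. By Lemma~\ref{lem:J} we
may assume that $V=\gen{J}$, and that $\omega$ is the identity element of $J$. We do not assume
that $V_2=J$.

\subsection{Reduction to positive weights.}
\label{subsec:graph}
Suppose that $D$ is associative and $d\ge2$, and let $R\subset V(J,\tau)$ be as in
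Proposition~\ref{prop:model}. Let $P$ be the Lie conformal subalgebra of $R\oplus V$ generated by
$\hat\vm=(\vm,\vm)$ and the elements $\hat a=(v(a),a)$, $a\in J$. It is graded by weight. The
projection $P\to R$ is onto by Proposition~\ref{prop:model}\,(3). Let $K$ be its kernel.

\begin{lem}\label{lem:graph}
If $K_n=0$ for all $n>0$, then the identity map of $J$ extends to a surjective homomorphism
$V(J,\tau)\to V$.
\end{lem}

\begin{proof}
We have $P_1=0$, and $P_2=\hat J$ because $K_2=0$. By the Jacobi identity, $P_0$ is spanned by
$\hat\vm$ and the elements $\hat a_{n+1}u$ with $a\in J$, $u\in P_n$ and $n\ge2$. The operator
$L(1)=\hat\omega_2$ preserves $P$, and $\hat a_nu\in P_1=0$. So \eqref{eq:L1} gives
\[
(n-2)\,\hat a_{n+1}u=\hat a_nL(1)u .
\]
By induction it is enough to take $n=2$, and then $\hat a_3\hat b=\frac12\tau(a\circ b)\hat\vm$.
Thus $P_0=\BC\hat\vm$ and $K=0$. Therefore $P$ is the graph of a homomorphism $R\to V$, and
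Proposition~\ref{prop:model}\,(2) applies.
\end{proof}

\subsection{The case $d\ge3$.}
Our goal here is the next proposition.

\begin{prn}\label{prop:d3}
If $d\ge3$, then $D$ is associative, and the identity map of $J$ extends to a surjective
homomorphism $V(J,\tau)\to V$.
\end{prn}

Put $\partial_i=(e_i)_0$. By Lemma~\ref{lem:J}, the $\partial_i$ are commuting derivations of $V$
with sum $\partial$, and $\partial_k(\alpha[ij])=0$ for $k\ne i,j$. For $i\ne j$, define a linear
map $X_{ij}:D[x,y]\to V$ by
\[
X_{ij}(\alpha x^py^q)=\partial_i^p\partial_j^q(\alpha[ij]),
\]
and let $\CX_{ij}$ be its image. The formulas \eqref{eq:star} make sense in $D[x,y]$ even if $D$ is
not associative. We have $X_{ij}(f)=X_{ji}(f^\dagger)$ and $\partial X_{ij}(f)=X_{ij}((x+y)f)$.

\begin{lem}\label{lem:st}
If different letters denote different indices, then
\begin{equation}\label{eq:st}
\lb{X_{ij}(f)}{\lambda}{X_{jk}(g)}=X_{ik}(f*_\lambda g),\qquad
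\lb{X_{ij}(f)}{\lambda}{X_{kl}(g)}=0 .
\end{equation}
\end{lem}

\begin{proof}
First let $f=\alpha$ and $g=\beta$ be constants, and put $c=(\alpha\beta)[ik]$. Equation
\eqref{eq:lin} for the triple $e_i$, $\alpha[ij]$, $\beta[jk]$ gives
\[
w(\alpha[ij],\beta[jk])=w(e_i,c)=\partial_ic-\tfrac12\partial c .
\]
Also $\tau(c)=0$, as in the proof of Lemma~\ref{lem:trace}. So \eqref{eq:ope} yields
$\lb{\alpha[ij]}{\lambda}{\beta[jk]}=(\lambda+\partial_i)c$, which is the first formula. Equation
\eqref{eq:lin} for $e_i$, $\alpha[ij]$, $\beta[kl]$ gives $w(\alpha[ij],\beta[kl])=0$, and hence the
second formula.

Now suppose that the first formula holds for a pair $(f,g)$. The derivation $\partial_i$ kills
$\CX_{jk}$, and $\partial_k$ kills $\CX_{ij}$. Applying them, we obtain the formula for $(xf,g)$ and
$(f,yg)$. Replacing $f$ by $(x+y)f$ multiplies both sides by $-\lambda$. Replacing $g$ by $(x+y)g$
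multiplies both sides by $\lambda+\partial$. These four operations and linearity lead from constants
to all pairs. The second formula is extended in the same way, using $\partial_i$ and $\partial_l$.
\end{proof}

\begin{lem}\label{lem:assoc}
The algebra $D$ is associative.
\end{lem}

\begin{proof}
Let $\alpha,\beta,\gamma\in D$ and $h=X_{12}(\alpha)_0X_{21}(\beta)$. The Jacobi identity and
\eqref{eq:st} give $\lb{h}{\mu}{\CX_{32}}\subset\CX_{32}[\mu]$ and
\[
\lb{h}{\mu}{X_{13}(\gamma)}=X_{13}(T_\gamma),\qquad
T_\gamma:=x(\mu+x)\,\alpha(\beta\gamma)-(\mu+x)^2\,\bar\beta(\bar\alpha\gamma).
\]
The derivations $\partial_1$ and $\partial_2$ kill $\CX_{32}$ and $\CX_{13}$, respectively. Hence
$\lb{\partial_1h}{\mu}{\CX_{32}}=0$ and $\lb{\partial_2h}{\mu}{X_{13}(\gamma)}=0$. As
$\partial h=\partial_1h+\partial_2h$, we get
$\lb{\partial_1h}{\mu}{X_{13}(\gamma)}=-\mu X_{13}(T_\gamma)$. Now apply
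$\lb{\partial_1h}{\mu}{\cdot\,}$ to the equality
$\lb{X_{13}(\gamma)}{\nu}{X_{32}(1)}=\lb{X_{13}(1)}{\nu}{X_{32}(\gamma)}$. The result is
\[
\mu\,X_{12}\bigl((\mu+\nu+x)(T_\gamma-T_1\gamma)\bigr)=0 .
\]
The component of weight $2$ is obtained by putting $x=0$. It is $-\mu^3(\mu+\nu)$ times
$\bigl(\bar\beta(\bar\alpha\gamma)-(\bar\beta\bar\alpha)\gamma\bigr)[12]$. So this associator
vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:d3}]
By Lemma~\ref{lem:assoc}, the algebra $P$ of \S\ref{subsec:graph} is defined. Lemma~\ref{lem:st}
holds both in $V(J,\tau)$ and in $V$. Hence it holds in $P$, with $X_{ij}$ defined componentwise;
from now on $X_{ij}$ and $\CX_{ij}$ refer to $P$. Let $\CH$ be the span of all $u_nu'$, where $n\ge0$
and $u,u'$ lie in the same space $\CX_{ij}$. It is stable under $\partial$.

\begin{claim*}
We have $\lb{\CH}{\lambda}{\CX_{kl}}\subset\CX_{kl}[\lambda]$ for all $k\ne l$, and
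$P=\BC\hat\vm+\CH+\sum_{i<j}\CX_{ij}$.
\end{claim*}

\noindent{\it Proof of Claim.}
Let $h=u_nu'$ with $u,u'\in\CX_{ij}$. If $\{k,l\}\ne\{i,j\}$, then
$\lb{h}{\lambda}{\CX_{kl}}\subset\CX_{kl}[\lambda]$ by \eqref{eq:st} and the Jacobi identity. For the
remaining case take $k\ne i,j$. Then $X_{ij}(\alpha x^py^q)=X_{ik}(\alpha x^p)_1X_{kj}(y^q)$, and the
Jacobi identity reduces this case to the previous one.

It follows that $\lb{\CH}{\lambda}{\CH}\subset\CH[\lambda]$, so the sum in the Claim is a Lie
conformal subalgebra. It contains $\hat J$, because $s[ij]\circ1[ji]=s(E_{ii}+E_{jj})$ for $s=\bar s$,
and these elements span the diagonal of $J$ when $d\ge3$. The Claim is proved.

\medskip
The projection $P\to R$ sends $X_{ij}(f)$ to $2v(fE_{ij})$ by \eqref{eq:a0}. It sends $\CH$ into
$\BC\vm+\sum_iv(D[x,y]E_{ii})$ by \eqref{eq:R}. Now $R$ is the direct sum of this last space and the
spaces $v(D[x,y]E_{ij})$, $i<j$, and the maps $f\mapsto v(fE_{ij})$ are injective. Hence
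$K\subset\BC\hat\vm+\CH$ and $K\cap\CX_{kl}=0$. Since $K$ is an ideal, the Claim gives
$\lb{K}{\lambda}{\CX_{kl}}=0$. As $\hat\vm$ and the $\CX_{kl}$ generate $P$, the ideal $K$ is central.
In particular it is killed by $\hat\omega_1=L(0)$. So Lemma~\ref{lem:graph} applies.
\end{proof}

\subsection{The case $d=2$.}
Here no third index is available, and condition \eqref{S} takes its place.

\begin{prn}\label{prop:d2}
If $J=\Sym_2(\BC)$ and \eqref{S} holds, then the identity map of $J$ extends to a surjective
homomorphism $V(J,\tau)\to V$.
\end{prn}

In the next lemma, superscripts on $E,F,H,C$ are degrees.

\begin{lem}\label{lem:tor}
Let $G$ be a graded Lie conformal algebra, with $\partial$ of degree $0$, generated by two elements
$E=E^1$ and $F=F^1$ of degree $1$. Assume that
\[
\lb{E}{\lambda}{E}=\lb{F}{\lambda}{F}=0,\qquad E_nF=0\ \ (n\ge1),\qquad (E_0)^3F=(F_0)^3E=0 .
\]
Then $G$ is spanned over $\BC[\partial]$ by elements $E^i,F^i$ {\rm(}$i\ge1$ odd{\rm)} and $H^i,C^i$
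{\rm(}$i\ge2$ even{\rm)}, with $C^2=0$, such that the $C^i$ are central and, for $N=i+j$,
\begin{equation}\label{eq:tor}
\begin{gathered}
\lb{E^i}{\lambda}{F^j}=H^N+(N\lambda+i\partial)C^N,\qquad
\lb{H^i}{\lambda}{H^j}=2(N\lambda+i\partial)C^N,\\
\lb{H^i}{\lambda}{E^j}=2E^N,\quad \lb{H^i}{\lambda}{F^j}=-2F^N,\quad
\lb{E^i}{\lambda}{E^j}=\lb{F^i}{\lambda}{F^j}=0 .
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
We construct the elements of degree $N$, and prove the relations of total degree $N$, by induction.
The spanning assertion then follows from the relations. For $N=2$ take $H^2=E_0F$. Let $N\ge3$. An
element of degree $j\ge2$ is a sum of products of elements of smaller degree. So, by the Jacobi
identity and induction, it commutes with $C^{N-j}$. The hypotheses and the assertion are invariant
under $(E,F,H,C)\mapsto(F,E,-H,C)$, so we treat only one relation from each symmetric pair.

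\paragraph{Case 1.}
Let $N$ be even. For odd $i$ and even $l$ put
\[
a_l(\lambda)=\lb{H^l}{\lambda}{H^{N-l}},\quad
b_i(\lambda)=\lb{E^i}{\lambda}{F^{N-i}},\quad
c_i(\lambda)=\lb{E^i}{\lambda}{E^{N-i}} .
\]
For $i+j+l=N$, apply $\lb{H^l}{\nu}{\cdot\,}$ to $\lb{E^i}{\lambda}{E^j}$ and to
$\lb{E^i}{\lambda}{F^j}$. We get
\[
c_{i+l}(\lambda+\nu)=-c_i(\lambda),\qquad
a_l(\nu)=2b_{i+l}(\lambda+\nu)-2b_i(\lambda).
\]
By the first equation, all $c_i$ are constant and $c_i=-c_1$ for $i>1$. If $N\ge6$, then also
$c_5=-c_3$, so they vanish. If $N=4$, then $c_1=E_0E^3=-\frac12(E_0)^3F=0$.

Differentiate the second equation in $\lambda$. This shows that all $b_i'$ equal one constant, which
we call $NC^N$. The same equation shows that $b_{i+2}(0)-b_i(0)$ does not depend on $i$. So
$b_i(\lambda)=H^N+iu+N\lambda C^N$ for suitable elements $H^N$ and $u$, and
$a_l(\nu)=2(lu+N\nu C^N)$. Skew-symmetry, $a_l(\nu)=-a_{N-l}(-\nu-\partial)$, forces $u=\partial C^N$.

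\paragraph{Case 2.}
Let $N$ be odd. Put $\varphi_k(\nu)=\lb{E^k}{\nu}{H^{N-k}}$ and $\gamma(\nu)=\lb{E}{\nu}{C^{N-1}}$.
For odd $i,j,k$ with sum $N$ we have
\[
\lb{E^k}{\nu}{\lb{E^i}{\lambda}{F^j}}
=\varphi_k(\nu)+\delta_{k,1}\bigl((N-1)\lambda+i(\nu+\partial)\bigr)\gamma(\nu).
\]
Since $E^i$ and $E^k$ commute, this is symmetric in the pairs $(k,\nu)$ and $(i,\lambda)$.

If $N=3$, then $\gamma=0$ because $C^2=0$. Let $N\ge5$. The symmetry for $k=1$, $i=3$ reads
\[
\varphi_1(\nu)+\bigl((N-1)\lambda+3(\nu+\partial)\bigr)\gamma(\nu)=\varphi_3(\lambda).
\]
So $\gamma$ is constant and $\varphi_1'=-3\gamma$. The symmetry for $k=i=1$ gives
$\varphi_1'=(N-2)\gamma$. Hence $\gamma=0$ again. It follows that
$\varphi_i(\lambda)=\varphi_1(\nu)$ for all $i$. Thus all $\varphi_i$ equal one constant, which we call
$-2E^N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:d2}]
The algebra $J$ has a basis $\omega,u^+,u^-$, where
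$u^\pm=e_1-e_2\pm\sqrt{-1}\,(E_{12}+E_{21})$. We have $u^\pm\circ u^\pm=0$ and
$u^+\circ u^-\in\BC\omega$. Put $P^{(0)}=\BC\hat\vm+\BC[\partial]\hat\omega$. Let $P^{(k)}$ be the
$\BC[\partial]$-span of $P^{(0)}$ and of all iterated nonnegative products of at most $k$ factors
$\hat u^\pm$. Since $\lb{\hat\omega}{\lambda}{\hat u^\pm}=(\partial+2\lambda)\hat u^\pm$, we have
$\lb{P^{(k)}}{\lambda}{P^{(l)}}\subset P^{(k+l)}[\lambda]$, and $P=\bigcup_kP^{(k)}$.

By \eqref{eq:ope} and \eqref{S}, Lemma~\ref{lem:tor} applies to
$G=\bigoplus_{k\ge1}P^{(k)}/P^{(k-1)}$, with $E$ and $F$ the classes of $\hat u^+$ and $\hat u^-$. By
\eqref{eq:tor}, the elements $E^i,F^i,H^i$ have weight $i+1$, and $C^i$ has weight $i$. Taking
$\hat\omega$ into account, we see that $P/\BC\hat\vm$ is generated over $\BC[\partial]$ by three
elements in each even weight $\ge2$ and one element in each odd weight $\ge3$.

On the other hand, $R/\BC\vm$ is a free $\BC[\partial]$-module on the elements $v(a(x-y)^n)$, of weight
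$n+2$. Here $a$ runs through a basis of the symmetric $2\times2$ matrices for even $n$, and of the skew
ones for odd $n$. So $\dim P_n\le\dim R_n$ for $n>0$. Since $P\to R$ is onto, Lemma~\ref{lem:graph}
applies.
\end{proof}

\section{Simplicity of $V(A,\tau)$.}
\label{sec:simple}

We now prove the following criterion.

\begin{prn}\label{prop:simple}
The VOA $V(A,\tau)$ is simple if and only if the form $\tau(ab)$ on $A$ is nondegenerate and there is no
$*$-simple direct factor of $A$ on which $\tau$ is integral.
\end{prn}

This implies Theorem~\ref{thm:simple}. Indeed, for $A=M_d(D)$ the $*$-simple direct factors correspond to
the simple direct summands of $J$. Also, $J$ is orthogonal to the skew elements. So the radical of the
form on $J$ is the intersection of $J$ with the radical on $A$, and the latter is a $*$-stable ideal.

Let $Z$ be the space of vectors in $V(A,\tau)=S(\Fp_-)$ which are killed by $\Fp_+$. The spaces $\Fp_+$,
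$\Fk$, $\Fp_-$ change the polynomial degree by $-1$, $0$, $1$. So $Z$ is graded and $\Fk$-stable, and
every nonzero submodule meets $Z$. A homogeneous vector of positive degree in $Z$ generates a proper
submodule. By Proposition~\ref{prop:model}\,(1),
\begin{equation}\label{eq:Z}
\text{$V(A,\tau)$ is simple}\iff Z=\BC\vm .
\end{equation}

\subsection{Simple algebras with involution.}
\label{subsec:wallach}
A $*$-simple algebra has the form $A=M_n(\BK)_\BC$. This is the case studied in \cite{ns,z1,z2}. We recall
the argument, which we need again in \S\ref{sec:unitary}.

According as $\BK=\BR,\BC,\BH$, the Lie algebra $\Fg^{(N)}$ is $\mathfrak{sp}_{2nN}$,
$\mathfrak{gl}_{2nN}$ or $\mathfrak{so}_{4nN}$, and $\Fp_\pm^{(N)}\cong H_{nN}(\BK)_\BC$. The space
$S(\Fp^{(N)}_-)$ is a scalar generalized Verma module for the corresponding tube domain, which has rank
$nN$ and root multiplicity $\kappa$. For $e=E_{11}$, the elements $\frac12v^e(1,1)$, $-v^e(-1,1)$,
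$-\frac12v^e(-1,-1)$ form the $\mathfrak{sl}_2$-triple of a long noncompact root. So the Wallach parameter
of the module is $\chi(v^e(-1,1))=r/2$.

If $r$ is real, the module has a unique Hermitian form with $\langle\vm,\vm\rangle=1$ for which $v^a(m,l)$
is adjoint to $v^a(-m,-l)$ for all $a\in M_n(\BK)$. We call it the contravariant form. Its radical is the
maximal proper submodule. The results of Wallach \cite{wa} and of Faraut and Kor\'anyi \cite{fk2} (see also
\cite[Chapter XIII]{fk}) say the following.
\begin{itemize}
\item[(W1)] The module $S(\Fp_-^{(N)})$ is reducible if and only if $r=\kappa j-2k$ for some integers
$0\le j<nN$ and $k\ge0$.
\item[(W2)] For real $r$, the contravariant form is positive semidefinite if and only if
$r\in\{0,\kappa,\dots,(nN-1)\kappa\}$ or $r>(nN-1)\kappa$.
\end{itemize}
By \eqref{eq:smooth}, a vector of $S(\Fp_-^{(N)})$ lies in $Z$ as soon as it is killed by $\Fp_+^{(N)}$.
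Letting $N$ grow in (W1), we find that $Z\ne\BC\vm$ exactly when $\tau$ is integral.

\subsection{Algebras without simple factors.}
For a $*$-stable ideal $I\subset A$, let $\Fp_\pm(I)$ and $\Fk(I)$ be the subspaces of $\Fp_\pm$ and $\Fk$
spanned by the elements $v^a(m,n)$ with $a\in I$.

\begin{lem}\label{lem:rad}
If $\tau(ab)$ is nondegenerate and $A$ has no simple direct factor, then $Z=\BC\vm$.
\end{lem}

\begin{proof}
Let $\Fn$ be the Jacobson radical of $A$, and $\Fs=\Fn^\perp$. Both are $*$-stable ideals, and
$\Fn\Fs=\Fs\Fn=0$ by nondegeneracy. Suppose that $\Fs\not\subset\Fn$. Then $\Fs$ contains an idempotent $e$
which lifts a primitive central idempotent of $A/\Fn$. The spaces $eA(1-e)$ and $(1-e)Ae$ lie in $e\Fn=0$
and $\Fn e=0$. So $e$ is central and $eA$ is a simple direct factor, contrary to the assumption. Hence
$\Fs\subset\Fn$ and $\Fs^2=0$.

Suppose that $Z':=Z\cap S^k(\Fp_-^{(N)})$ is nonzero for some $k\ge1$ and $N$. For the rest of the proof we
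work in $\Fg^{(N)}$ and omit the superscript. An element $t\in\Fk$ acts on $S(\Fp_-)$ as $\chi(t)+\rho(t)$,
where $\rho(t)$ is the derivation extending $\ad t$. The Lie algebra $\rho(\Fk(\Fn))$ preserves $Z'$ and acts
on it by nilpotent operators. By Engel's theorem it kills some nonzero $u\in Z'$.

Choose a basis $\{b_s\}$ of $\Fp_-$, and write $\delta_s=\partial/\partial b_s$. An element $p\in\Fp_+$ acts
as $\mathcal D_p+\frac12\mathcal Q_p$, where
\[
\mathcal D_p=\sum_s\chi([p,b_s])\,\delta_s,\qquad
\mathcal Q_p=\sum_{s,t}[[p,b_s],b_t]\,\delta_s\delta_t .
\]
Since $[[p,b_s],b_t]$ is symmetric in $s$ and $t$, we have the operator identity
\[
\mathcal Q_p=\sum_s\delta_s\,\rho([p,b_s])-\sum_t\tr_{\Fp_-}\bigl(\ad[p,b_t]\bigr)\,\delta_t .
\]
Let $p\in\Fp_+(\Fn)$. Then $[p,b_s]\in\Fk(\Fn)$. So the traces vanish by nilpotency, and
$\mathcal Q_pu=0$ by the choice of $u$. Therefore $\mathcal D_pu=0$. By \eqref{eq:g},
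\[
\chi\bigl([v^a(m,n),v^b(-j,-l)]\bigr)
=mn\bigl(\delta_{n,j}\delta_{m,l}\,\tau(ab)+\delta_{n,l}\delta_{m,j}\,\tau(ab^*)\bigr).
\]
This pairing of $\Fp_+$ with $\Fp_-$ is nondegenerate, and the annihilator of $\Fp_+(\Fn)$ is $\Fp_-(\Fs)$. It
follows that $u\in S^k(\Fp_-(\Fs))$.

As $\Fs A\Fs=0$, we now get $\mathcal Q_pu=0$ for every $p\in\Fp_+$. Hence $\mathcal D_pu=0$ for every $p$. So
all partial derivatives of $u$ vanish, which is impossible for $k\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
If $a\ne0$ lies in the radical of the form, then $v^a(-1,-2)\vm$ is a nonzero vector in $Z$. So assume that the
form is nondegenerate. Write $A$ as the product of $*$-simple algebras and one $*$-stable algebra without simple
direct factors. Then $V(A,\tau)$ and $Z$ are the tensor products of the corresponding spaces for the factors. The
proposition follows from \eqref{eq:Z}, \S\ref{subsec:wallach} and Lemma~\ref{lem:rad}.
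\end{proof}

\section{The unitary case.}
\label{sec:unitary}

Let $V$ be a unitary VOA of OZ-type, with positive definite Hermitian form normalized by
$\langle\vm,\vm\rangle=1$. For real $a\in V_2$, the adjoint of $a_n$ is $a_{2-n}$ \cite{dl}. In particular,
$\tau(a\circ a)=2\langle a,a\rangle$.

\begin{lem}\label{lem:pos}
Let $e\in V_2$ be a real idempotent. If $c\in V_2$ and $e\circ c=0$, then $\lb{e}{\lambda}{c}=0$.
\end{lem}

\begin{proof}
By \eqref{eq:ope}, $e_nc=0$ for $n\ge1$. Since $[e_2,e_0]=2e_1$, we get
$\langle e_0c,e_0c\rangle=\langle c,e_2e_0c\rangle=0$.
\end{proof}

\begin{lem}\label{lem:int}
Let $A=M_d(\BK)_\BC$ with $d\ge2$. Let $\pi:V(A,\tau)\to V$ be a homomorphism of vertex algebras which maps
$H_d(\BK)$ injectively to real vectors of $V_2$. Then $r\in\kappa\BZ_{>0}$, and $\ker\pi$ is the maximal proper
ideal.
\end{lem}

\begin{proof}
We have $r=2\langle\pi e_1,\pi e_1\rangle>0$. So the contravariant form is defined on $V(A,\tau)$. For this form
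$a_n$ is adjoint to $a_{2-n}$, for all $a\in H_d(\BK)$. The same holds for the form
$\langle\pi\,\cdot\,,\pi\,\cdot\,\rangle$. These operators generate $V(A,\tau)$ from $\vm$, by
Proposition~\ref{prop:model}\,(3), so the two forms coincide. Hence the contravariant form is positive
semidefinite, and its radical is $\ker\pi$. Finally, (W2) for large $N$ gives $r\in\kappa\BZ_{>0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
The real vectors of $J$ form a simple Euclidean Jordan algebra of rank $d$. By the spectral theorem
\cite[Chapter III]{fk}, each real $a\in J$ is a linear combination of mutually orthogonal real idempotents. So
Lemma~\ref{lem:pos} gives $w(a,a\circ a)=0$. This equation is polynomial in $a$, so it holds on all of $J$. By
Theorem~\ref{thm:rel}, the coordinate algebra is associative, which excludes $H_3(\mathbb O)$. By the same theorem
and Lemma~\ref{lem:int}, $\gen{J}$ is the simple quotient of $V(A,\tau)$, where $A=M_d(\BK)_\BC$ and $r=\kappa n$
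for some $n\ge1$.

Now let $n\ge1$ be arbitrary, and let $A$ act on $\Fh=M_{d\times n}(\BK)_\BC$ from the left. Then
$\tr_\Fh(E_{11})=\kappa n$. The image of the homomorphism in Example~\ref{eg:fock}\,(2) consists of the polynomials
in the quadratic invariants of $U(n,\BK)$. By the first fundamental theorem of invariant theory \cite{we}, it is the
whole of $M_\Fh(1)^{U(n,\BK)}$; this is the dual pair realization of \cite{z1,z2}. This VOA is unitary, so by
Lemma~\ref{lem:int} it is the simple quotient of $V(A,\tau)$ for $r=\kappa n$.
\end{proof}

\section{Necessity of the hypotheses.}
\label{sec:sharp}

\subsection{Nonsimple VOAs for every $r$.}
The Griess algebra and the central charge alone never imply simplicity.

\begin{prn}\label{prop:ex1}
For all $d\ge2$ and $r\in\BC$, there is a nonsimple VOA of OZ-type and of central charge $dr$ which is generated by
its Griess algebra $\Sym_d(\BC)$.
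\end{prn}

\begin{proof}
Let $h$ be an alternating trilinear form on $\BC^d\otimes\BC^3$, and let $\{\epsilon_s\}$ be a basis of this space.
Consider the Lie algebra with basis $\beta_s,\xi_s$ in which the $\xi_s$ are central and
$[\beta_s,\beta_t]=\sum_uh(\epsilon_s,\epsilon_t,\epsilon_u)\xi_u$. It has an invariant symmetric form with
$(\beta_s,\xi_t)=\delta_{s,t}$ and $(\beta_s,\beta_t)=(\xi_s,\xi_t)=0$. Let $B_h$ be its universal affine vertex
algebra of level $1$. For $h=0$ this is a Heisenberg VOA of rank $6d$.

Define the charge of a Poincar\'e--Birkhoff--Witt monomial as the number of factors $\xi$ minus the number of factors
$\beta$. The form preserves the charge, and each use of the bracket raises it by $3$. So the monomials of charge
$0,3,6,\dots$ span a subalgebra $B'$, and those of charge $3,6,\dots$ span an ideal $B''$ of $B'$. The algebra $B'$ has
no vectors of weight $1$, and $B''$ lies in weights $\ge3$. The quotient $B'/B''$ is the charge zero subalgebra of the
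Heisenberg VOA.

Put $\xi=\sum\xi_s\epsilon_s$, and let $a\in\Sym_d(\BC)$ act as $a\otimes1$, with matrix $(a_{st})$. Define
$T_a=\sum_{s,t}a_{st}\,\xi_t(-1)\beta_s(-1)\vm\in B'$. The defining relations give
\begin{equation}\label{eq:T}
(T_a)_0\,\xi=a\,\partial\xi,\qquad
(T_a)_0\,\beta_t=\sum_sa_{st}\,\partial\beta_s+h(a\xi,\epsilon_t,\xi).
\end{equation}
Here the last term is computed in the commutative subalgebra generated by the $\xi_s$. Modulo $B''$, the vector $T_a$
is the image of $v(a)\in\Vam{6}$ as in Example~\ref{eg:fock}\,(2). Since $B''$ lies in weights $\ge3$, the products
$(T_a)_nT_b$ with $n\ge1$ do not depend on $h$. By \eqref{eq:T}, $(T_1)_0=\partial$. Also $(T_1)_1$ is the identity on
the generators. Thus $T_1$ is a Virasoro element.

Let $W\subset\Vam{r-6}\otimes B'$ be generated by the vectors $\tilde a=v(a)\otimes\vm+\vm\otimes T_a$. These span a
subalgebra $J\cong\Sym_d(\BC)$ of $W_2$, with $\tau=r\tr$. The ideal $I=W\cap(\Vam{r-6}\otimes B'')$ lies in weights
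$\ge3$. In $W/I$ the conditions \eqref{J} and \eqref{S} hold, since they hold in both tensor factors. By
Theorem~\ref{thm:rel}, $W_2=(W/I)_2=J$. It remains to choose $h$ so that $I\ne0$.

Let $d\ge3$. By \eqref{eq:T}, $(\tilde e_1)_0\tilde e_2=\vm\otimes h(e_1\xi,e_2\xi,\xi)$, which lies in $I$. It is
nonzero if $h$ is the exterior product of three coordinate functions, one from each of the first three copies of $\BC^3$.

Let $d=2$. Choose multiples $a,b$ of $u^+,u^-$, and a basis of $\BC^2$, such that $a=E_{12}$ and $b=E_{21}$ in this
basis. Accordingly write $\xi=(p,q)$ and $\beta=(\beta^p,\beta^q)$, each part having three components. Then
$T_a=q\cdot\beta^p$ and $T_b=p\cdot\beta^q$. Let $h$ be the determinant on the first copy of $\BC^3$. By \eqref{eq:T},
the derivation $(T_a)_0$ acts by
\[
p\mapsto\partial q,\qquad q\mapsto0,\qquad\beta^p\mapsto p\times q,\qquad\beta^q\mapsto\partial\beta^p .
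\]
Hence $((T_a)_0)^3T_b=\det(p,\partial^2q,q)+3\det(\partial q,\partial p,q)\ne0$. So $(\tilde a_0)^3\tilde b$ is a
nonzero element of $I$.
\end{proof}

For $d=2$ this VOA satisfies \eqref{J}, because $a\circ a\in\BC a+\BC\omega$. Thus \eqref{S} is not a consequence of
\eqref{J}.

\subsection{A unitary VOA with $r=32/19$.}
Finally we show that Theorem~\ref{thm:unitary} is false in rank $2$.

\begin{prn}\label{prop:ex2}
There is a simple unitary VOA of OZ-type and of central charge $64/19$ which is generated by its Griess algebra
$\Sym_2(\BC)$. It is not a quotient of $\Vam{32/19}$.
\end{prn}

\begin{proof}
Let $\Lambda$ be the lattice obtained from $A_{16}\oplus A_{16}$ by adjoining the glue class $([1],[4])$. The class $[k]$
of $A_{16}^*/A_{16}$ has minimal norm $k(17-k)/17$. So the classes $\pm([k],[4k])$, $k=1,\dots,8$, have minimal norms
$4,6,6,4,6,8,8,6$. Thus $\Lambda$ is even and unimodular of rank $32$, and its roots form two systems $\Phi_1,\Phi_2$ of
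type $A_{16}$.

Put $\Gamma=\sqrt2\Lambda$. The rank of $\Gamma$ is divisible by $8$, and $\sqrt2\,\Gamma^*=\Lambda$ is even. Under these
conditions the $\BZ_2$-twisted construction $V=V_\Gamma^+\oplus V_\Gamma^{T,+}$ is a unitary VOA, by Dolan, Goddard and
Montague \cite[Theorem 5.4]{dgm}. All norms in $\Gamma$ are divisible by $4$. Hence the space $T$ of twisted ground states
is one-dimensional, and we may normalize the lattice elements $e^\gamma$ so that they multiply without signs and act on $T$
as $1$. Let $\sigma$ be a real vector spanning $T$. Its weight is $32/16=2$, and $V$ is of OZ-type.

Let $\omega^i$ be the Virasoro vector of the Heisenberg algebra on $\BC\Phi_i$, and put
\[
t^i=\frac2{19}\,\omega^i+\frac1{19}\sum_{\alpha\in\Phi_i}e^{\sqrt2\alpha},\qquad s^i=\omega^i-t^i\qquad(i=1,2).
\]
By \cite{dlmn}, these four real vectors are mutually orthogonal idempotents, with $\tau(t^i)=32/19$ and $\tau(s^i)=272/19$.
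The formulas for the twisted vertex operators \cite[Chapter 9]{flm} give $(\omega^i)_1\sigma=\sigma$ and
$(e^\gamma+e^{-\gamma})_1\sigma=2\cdot2^{-4}\sigma$ for $\gamma$ of norm $4$. Since $|\Phi_i|=272$, we obtain
\[
t^i\circ\sigma=\tfrac12\sigma,\qquad s^i\circ\sigma=0 .
\]

The Weyl group $\mathcal W$ of $\Phi_1\cup\Phi_2$ acts on $V_\Gamma$ and on the twisted module, and fixes $\sigma$. It preserves
their vertex operators, Hermitian forms and conjugations. The other vertex operators of $V$ are obtained from these by
skew-symmetry and adjunction, so $\mathcal W$ acts on $V$ by automorphisms. Its fixed space in $V_2$ has the basis
$t^1,t^2,s^1,s^2,\sigma$.

Therefore $\sigma\circ\sigma\in V_\Gamma^+$ is a linear combination of the four idempotents. The coefficient of such an idempotent
$e$ is $\tau(\sigma\circ(\sigma\circ e))/\tau(e)$. This is zero for $s^1,s^2$, and it has the same positive value for $t^1,t^2$. After
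rescaling $\sigma$ we have $\sigma\circ\sigma=t^1+t^2$. So $J=\BC t^1+\BC t^2+\BC\sigma$ is isomorphic to $\Sym_2(\BC)$, with
$r=32/19$.

By Lemma~\ref{lem:pos}, $s^1$ and $s^2$ commute with $\gen{J}$. Hence $t^1+t^2=\omega-s^1-s^2$ is a Virasoro element for $\gen{J}$. The
space $\gen{J}_2$ is fixed by $\mathcal W$ and killed by $(s^1)_1$ and $(s^2)_1$, so it equals $J$. Since $\gen{J}$ is generated by real
vectors, it is a unitary VOA of OZ-type, and in particular it is simple. As $r\notin\BZ$, Lemma~\ref{lem:int} and Theorem~\ref{thm:rel}
show that \eqref{S} fails in it. So it is not a quotient of $\Vam{r}$.
\end{proof}

{\small
\begin{thebibliography}{DLMN}

\bibitem[AF]{af}
B.~N. Allison and J.~R. Faulkner, Nonassociative coefficient algebras for Steinberg unitary Lie algebras,
{\it J. Algebra} {\bf 161} (1993), 1--19.

\bibitem[AM]{am}
T. Ashihara and M. Miyamoto, Deformation of central charges, vertex operator algebras whose Griess algebras
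are Jordan algebras, {\it J. Algebra} {\bf 321} (2009), 1593--1599.

\bibitem[BNRT]{bnrt}
B. Bakalov, N.~M. Nikolov, K.-H. Rehren and I. Todorov, Infinite-dimensional Lie algebras in 4D conformal
quantum field theory, {\it J. Phys. A} {\bf 41} (2008), 194002.

\bibitem[DGM]{dgm}
L. Dolan, P. Goddard and P. Montague, Conformal field theories, representations and lattice constructions,
{\it Comm. Math. Phys.} {\bf 179} (1996), 61--120; arXiv:hep-th/9410029.

\bibitem[DLMN]{dlmn}
C. Dong, H. Li, G. Mason and S.~P. Norton, Associative subalgebras of the Griess algebra and related topics,
in ``The Monster and Lie Algebras'', de Gruyter, 1998, 27--42.

\bibitem[DL]{dl}
C. Dong and X. Lin, Unitary vertex operator algebras, {\it J. Algebra} {\bf 397} (2014), 252--277.

\bibitem[E]{en}
B. Enriquez, PBW and duality theorems for quantum groups and quantum current algebras,
{\it J. Lie Theory} {\bf 13} (2003), 21--64.

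\bibitem[FK1]{fk2}
J. Faraut and A. Kor\'anyi, Function spaces and reproducing kernels on bounded symmetric domains,
{\it J. Funct. Anal.} {\bf 88} (1990), 64--89.

\bibitem[FK2]{fk}
J. Faraut and A. Kor\'anyi, ``Analysis on Symmetric Cones'', Oxford University Press, 1994.

\bibitem[FLM]{flm}
I. Frenkel, J. Lepowsky and A. Meurman, ``Vertex Operator Algebras and the Monster'', Academic Press, 1988.

\bibitem[J]{ja}
N. Jacobson, ``Structure and Representations of Jordan Algebras'', Amer. Math. Soc., 1968.

\bibitem[JLY]{jly}
C. Jiang, C.~H. Lam and H. Yamauchi, Vertex operator algebras generated by Ising vectors of $\sigma$-type,
arXiv:1803.01385.

\bibitem[K]{kac}
V.~G. Kac, ``Vertex Algebras for Beginners'', second edition, Amer. Math. Soc., 1998.

\bibitem[L]{lam}
C.~H. Lam, On VOA associated with special Jordan algebras, {\it Comm. Algebra} {\bf 27} (1999), 1665--1681.

\bibitem[LY]{ly}
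C.~H. Lam and H. Yamauchi, 3-dimensional Griess algebras and Miyamoto involutions,
{\it Bull. Inst. Math. Acad. Sin. (N.S.)} {\bf 14} (2019), 119--147.

\bibitem[MRY]{mry}
R.~V. Moody, S. Eswara Rao and T. Yokonuma, Toroidal Lie algebras and vertex representations,
{\it Geom. Dedicata} {\bf 35} (1990), 283--307.

\bibitem[NS]{ns}
H. Niibori and D. Sagaki, Simplicity of a vertex operator algebra whose Griess algebra is the Jordan algebra
of symmetric matrices, arXiv:0901.0841.

\bibitem[R]{ro}
M. Roitman, On Griess algebras, {\it SIGMA} {\bf 4} (2008), 057.

\bibitem[Wa]{wa}
N.~R. Wallach, The analytic continuation of the discrete series I, II,
{\it Trans. Amer. Math. Soc.} {\bf 251} (1979), 1--17, 19--37.

\bibitem[We]{we}
H. Weyl, ``The Classical Groups'', Princeton University Press, 1946.

\bibitem[Z1]{z1}
H. Zhao, Simplicities of VOAs associated to Jordan algebras of type $B$ and character formulas for simple
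quotients, arXiv:1612.06048.

\bibitem[Z2]{z2}
H. Zhao, On VOAs associated to Jordan algebras of type $C$, arXiv:1802.08548.

\end{thebibliography}
}

\end{document}
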